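\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Stability of Non-symmetric Vector Dyson Equations via Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
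\maketitle

\begin{abstract}
We give a short proof of the singularity and stability theorems of Huang, Su and Xu for the vector Dyson equation
\[
-\frac1{m(z)}=z\mathbf 1-\mathbf a+Sm(z).
\]
Near a regular boundary point of the support, the solutions form a smooth curve that covers the $z$-plane with some ramification order $k$. The equation has only one solution in $\Cp^d$, and this forces $k\le3$. Square-root edges, cubic-root cusps, and the linear and nonlinear stability estimates at these points follow. They were known for symmetric and non-backtracking matrices, and we obtain them for every irreducible nonnegative $S$. The graph structure is used only at bulk points where the linearized equation degenerates.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $S=(s_{ij})$ be a $d\times d$ matrix with nonnegative entries, and let $\mathbf a\in\R^d$. The \emph{vector Dyson equation} asks for a vector $m(z)\in\Cp^d$ such that
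\begin{equation}\label{eq:QVE}
-\frac1{m(z)}=z\mathbf 1-\mathbf a+Sm(z),\qquad z\in\Cp:=\{z\in\C:\im z>0\}.
\end{equation}
For symmetric $S$, it determines the limiting spectral density of a Wigner-type random matrix. Ajanki, Erd\H{o}s and Kr\"uger classified the singularities of this density and developed the stability theory needed for local laws \cite{AEK17,AEK19}. Alt treated the bipartite structure arising from Gram matrices \cite{Alt}.

Non-symmetric matrices come from operators on trees of finite cone type \cite{KLW,NW}. For a periodic Jacobi operator on the universal cover of a finite graph, the Green functions of the half-trees solve \eqref{eq:QVE} with $S$ a weighted non-backtracking matrix. These functions are algebraic \cite{AS,ABS}, and the global geometry of their curve is studied in \cite{Wat}. Nagnibeda and Woess proved square-root behavior at the outer spectral edges for random walks on trees of finite cone type \cite{NW}.

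Huang, Su and Xu \cite[Theorems 2.7--2.9]{HSX} recently classified all regular boundary points and proved linear stability for symmetric and for non-backtracking matrices. For the latter they also proved nonlinear stability, which is their main theorem. This theory underlies the local law for random lifts in \cite{HX}. We reprove all three theorems, under weaker hypotheses and without using any result of \cite{HSX}.

\subsection{Challenges, New Ideas and Contributions}
The objects to be controlled are the stability matrix and the residual of an approximate solution $g$,
\begin{equation}\label{eq:LR}
L(z):=I-m(z)^2S,\qquad \cR(g,z):=-\frac1g-z\mathbf 1+\mathbf a-Sg .
\end{equation}
The proof in \cite{HSX} has four main parts: a gap estimate for periodic Markov matrices, a second-order expansion of the small eigenvalue, a graph-by-graph proof that the resulting cubic equation is nondegenerate, and a quantitative estimate in terms of the distance to a resonance set. None of these is needed below.

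\textit{Singularities.}
Near a regular boundary point $\tau$, the inverse function theorem describes all solutions as $g=M(\zeta)$, $z=\tau\pm\zeta^k$. Moreover, $M(\zeta)\in\Cp^d$ exactly when $\zeta\in\Cp$. If $k\ge4$, two values of $\zeta$ in $\Cp$ lie above the same $z\in\Cp$, which contradicts uniqueness. So the nondegeneracy of the cubic equation is automatic, and its coefficients never have to be computed.

\textit{Linear Stability.}
The matrix $L^{-1}$ is meromorphic in $\zeta$. Its size in every direction is therefore fixed by the order of one pole, which can be read off on the vertical ray above $\tau$. On that ray, positivity traps $\|L^{-1}\|$ between $|m'|$ and $|\im m|/\im z$, up to constants, and these two quantities are comparable. In the bulk, the same upper bound shows that every pole is simple.

\textit{Nonlinear Stability.}
We use the residual as a coordinate transversal to the solution curve. An approximate solution is then within $O(|\cR|)$ of an exact solution at a spectral parameter within $O(|\cR|)$ of $z$. What remains is to follow a $k$-th root along a path.

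Several ingredients are borrowed. Parametrizing a positive algebraic system at a point where its Perron eigenvalue equals one is the method of the Drmota--Lalley--Woods theorem; see \cite{Lal} and \cite[Section VII.6]{FS}. For scalar equations, it is classical to read edge behavior from an inverse function \cite{Bia,SC}, and a count of real curves through a critical point is used in \cite{ON}. Existence and uniqueness are known in much greater generality \cite{HRS}, and our algebraicity argument is that of \cite{AS,ABS}. From \cite{HSX} we take the use of Puiseux series for boundary values, the phase relations behind bulk resonances, the balance functional in the bipartite case, and the selection of the branch by continuity. Our contribution is to bound the ramification order of the vector equation by uniqueness, and to obtain the linear estimates from the order of a pole.

\subsection{Preliminaries}
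\paragraph{Notation}
We write $z=E+\ii\eta$, and $i\to j$ if $s_{ij}>0$. Throughout, $S$ is \emph{irreducible}: for all $i,j$ there is $n\ge1$ with $(S^n)_{ij}>0$. We use the maximum norm $|\cdot|_\infty$ and its operator norm $\|\cdot\|$. Since $d$ is fixed, this norm is equivalent to the Euclidean operator norm.

\paragraph{Conventions}
Operations on vectors and inequalities between them act entry by entry. The diagonal matrix of a vector $u$ is $D(u)$, and $uS$ means $D(u)S$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $S$, $\mathbf a$ and the fixed parameters $\epsilon,\eta_0$. As in \cite{HSX}, the model is fixed and no uniformity in $d$ is claimed.

\paragraph{Auxiliary Results}
Besides the theorems of Brouwer and Nevanlinna and the inverse function theorem, we use three textbook facts.
\begin{itemize}
\item[(F1)] The spectral radius $\rho(A)$ of an irreducible nonnegative matrix $A$ is a simple eigenvalue, with positive left and right eigenvectors. If $A\ge0$ and $Au<u$ for some $u>0$, then $\rho(B)<1$ for every complex matrix $B$ with $|B|\le A$ entrywise \cite[Chapter 8]{HJ}.
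\item[(F2)] A finitely generated field extension in characteristic zero is algebraic if it has no nonzero derivation vanishing on the ground field \cite[Chapter VIII, \S5]{Lang}.
\item[(F3)] (Puiseux.) Let $f$ be holomorphic on $\Cp$ and algebraic over $\C(z)$, and let $\tau\in\R$. Then $f(z)=F((z-\tau)^{1/n})$ for $z\in\Cp$ near $\tau$, with $n\ge1$ and $F$ meromorphic near $0$. The same holds at $\infty$ in the variable $z^{-1/n}$ \cite[Section VII.7]{FS}.
\end{itemize}

\section{Main results}
We first record the facts needed to state the theorems.

\begin{proposition}[Solution and boundary values]\label{prop:basic}
For each $z\in\Cp$, equation \eqref{eq:QVE} has exactly one solution $m(z)\in\Cp^d$. Each $m_i$ is the Stieltjes transform of a probability measure. The set
\[
\cA:=\Big\{\tau\in\R:\lim_{\eta\downarrow0}|m(\tau+\ii\eta)|_\infty=\infty\Big\}
=\Big\{\tau\in\R:\lim_{\eta\downarrow0}|\im m(\tau+\ii\eta)|_\infty=\infty\Big\}
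\]
is finite. The solution extends continuously to $\overline{\Cp}\setminus\cA$, has no zero entry there, and tends to $0$ as $z\to\infty$. On $\R\setminus\cA$ the measures have densities $v_i=\pi^{-1}\im m_i$, which at each point are either all positive or all zero. Finally, the set
\[
\cZ:=\{\tau\in\R\setminus\cA:\det L(\tau)=0\}
\]
is finite.
\end{proposition}

\begin{definition}[Bulk, edge and cusp points]
Points of $\R\setminus\cA$ are \emph{regular}. The \emph{bulk} is the open set $\fS$ of regular points where $v>0$. A regular point of $\partial\fS$ is a \emph{regular edge} if it is an endpoint of exactly one component of $\fS$, and a \emph{regular cusp} otherwise. Points of $\cZ\cap\fS$ are called \emph{resonant}.
\end{definition}

\begin{theorem}[Singularities]\label{thm:sing}
Let $S$ be nonnegative and irreducible, and let $\tau\in\partial\fS$ be regular. There are constants $c_i>0$ such that
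\begin{align*}
v_i(\tau\pm\omega)&=c_i\omega^{1/2}+O(\omega),&&\omega\downarrow0,&&\text{if $\tau$ is an edge},\\
v_i(\tau+\omega)&=c_i|\omega|^{1/3}+O(|\omega|^{2/3}),&&\omega\to0,&&\text{if $\tau$ is a cusp}.
\end{align*}
In the first line, the sign points into $\fS$.
\end{theorem}

The following two classes of matrices play a role only in the bulk.

\medskip\noindent\textbf{Assumption (Sym).} $S$ is symmetric. We let $\cG$ be its support graph, with loops allowed.

\medskip\noindent\textbf{Assumption (NB).} The indices are the directed edges $xy$ of a finite connected simple graph $\cG$ of minimum degree at least three, with weights $b_{xy}=b_{yx}>0$. The nonzero entries of $S$ are $s_{xy,yw}=b_{yw}$ for $w\ne x$, and $a_{xy}=a_y$.

\medskip
The assumption (NB) of \cite{HSX} is the case $b\equiv1$. Irreducibility is automatic under (NB); see Remark~\ref{rem:irr}.

\begin{theorem}[Linear stability]\label{thm:lin}
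Let $S$ be nonnegative and irreducible. The set $\cZ$ consists of the regular edges, the regular cusps and the resonant points. Put $\gamma_\tau=\frac12$, $\frac23$ and $1$ in these three cases. For every $\epsilon>0$,
\begin{equation}\label{eq:lin}
\|L(z)^{-1}\|\sim1+\sum_{\tau\in\cZ}|z-\tau|^{-\gamma_\tau},\qquad z\in\Cp,\quad\dist(z,\cA)\ge\epsilon .
\end{equation}
Under \textup{(Sym)} or \textup{(NB)}, a point $\tau\in\fS$ is resonant if and only if $\cG$ is bipartite and $\mathbf a=\tau\mathbf 1$.
\end{theorem}

This contains every estimate of \cite[Theorem 2.8]{HSX}. Indeed, for small $\epsilon$ and all $\eta>0$, it gives:
\begin{itemize}
\item \textit{Off the support.} If $\dist(E,\overline{\fS}\cup\cA)\ge\epsilon$, then $\|L^{-1}\|\sim1$.
\item \textit{Edges and cusps.} If $\kappa:=|E-\tau|\le\epsilon$, then $\|L^{-1}\|\sim\max\{1,(\kappa+\eta)^{-\gamma_\tau}\}$. At a cusp, \cite{HSX} states only the upper bound.
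\item \textit{Bulk.} Assume (Sym) or (NB), and let $E\in\fS$ with $\dist(E,\partial\fS\cup\cA)\ge\epsilon$. If $\cG$ is bipartite and $\mathbf a=a\mathbf 1$, then $\|L^{-1}\|\sim\max\{1,|z-a|^{-1}\}$. Otherwise $\|L^{-1}\|\sim1$.
\end{itemize}

For the last theorem, suppose that (NB) holds with $\cG$ bipartite, and let $T_x=\pm1$ on the two vertex classes. Define the vertex quantities and their balance by
\begin{equation}\label{eq:balance}
G_x(g,z):=-\frac1{z-a_x+\sum_{y\sim x}b_{xy}g_{xy}},\qquad \mathcal B(g,z):=\sum_xT_xG_x(g,z).
\end{equation}

\begin{theorem}[Nonlinear stability]\label{thm:nonlin}
Let $S$ be nonnegative and irreducible, and fix $\epsilon,\eta_0>0$. There are $c_0,\delta>0$, with $\delta$ independent of $\epsilon$, such that the following holds. Let $z\in\Cp$, and let $g\in\C^d$ have nonzero entries and satisfy $|g-m(z)|_\infty\le c_0$.
\begin{enumerate}
\item \emph{Stable region.} If $\dist(z,\cA\cup\cZ)\ge\epsilon$, then $|g-m(z)|_\infty\lesssim|\cR(g,z)|_\infty$.
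\item \emph{Bipartite resonance.} If \textup{(NB)} holds, $\tau$ is resonant and $|z-\tau|\le\delta$, then
\[
|g-m(z)|_\infty\lesssim|\cR(g,z)|_\infty+|\mathcal B(g,z)-\mathcal B(m(z),z)| .
\]
\item \emph{Edges and cusps.} Let $\tau$ be a regular edge or cusp, $|z-\tau|\le\delta$ and $\eta<\eta_0$. Suppose that a continuous path $(g_t)_{\eta\le t\le\eta_0}$ satisfies $g_\eta=g$ and, for all $t$,
\[
|g_t-m(E+\ii t)|_\infty\le c_0,\qquad|\cR(g_t,E+\ii t)|_\infty\le\cE .
\]
Then
\begin{equation}\label{eq:nonlin}
|g-m(z)|_\infty\lesssim\frac{\cE}{(\cE+|z-\tau|)^{\gamma_\tau}} .
\end{equation}
\end{enumerate}
\end{theorem}

The main theorem of Huang, Su and Xu \cite[Theorem 2.9]{HSX} is the case of (NB) with $b\equiv1$ and $\mathbf a=0$.

\section{Existence and boundary values}
Taking imaginary parts in \eqref{eq:QVE} gives
\begin{equation}\label{eq:im}
\im m=|m|^2(\eta\mathbf 1+S\im m).
\end{equation}

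\begin{lemma}\label{lem:unique}
For $z\in\Cp$, equation \eqref{eq:QVE} has exactly one solution in $\Cp^d$. It is holomorphic in $z$ and satisfies $|m|_\infty\le1/\eta$ and $\rho(|m|^2S)<1$. The matrix $L(z)$ is invertible, and
\begin{equation}\label{eq:sandwich}
|m'(z)|_\infty\le\|L(z)^{-1}D(m(z)^2)\|\le\frac{|\im m(z)|_\infty}{\eta}.
\end{equation}
\end{lemma}

\begin{proof}
The map $g\mapsto-1/(z\mathbf 1-\mathbf a+Sg)$ sends the compact convex set $\{\im g\ge0,\ |g|_\infty\le1/\eta\}$ into its intersection with $\Cp^d$. Brouwer's theorem gives a solution $m$. By \eqref{eq:im} we have $|m|^2S\im m<\im m$, so (F1) shows that $\rho(|m|^2S)<1$ and that $L$ is invertible.

If $\tilde m\in\Cp^d$ is another solution, then $m-\tilde m=m\tilde mS(m-\tilde m)$. For $u:=(\im m\,\im\tilde m)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
|m\tilde m|Su\le\big(|m|^2S\im m\big)^{1/2}\big(|\tilde m|^2S\im\tilde m\big)^{1/2}<u .
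\]
Thus $\rho(m\tilde mS)<1$, and $m=\tilde m$.

The derivative of $\cR$ in $g$ at $(m,z)$ is $m^{-2}L$. By the implicit function theorem and uniqueness, $m$ is holomorphic and $m'=L^{-1}D(m^2)\mathbf 1$. This gives the first inequality in \eqref{eq:sandwich}. By the Neumann series, $L^{-1}D(m^2)$ is dominated entrywise by $(I-|m|^2S)^{-1}D(|m|^2)$. By \eqref{eq:im}, the row sums of this matrix are the entries of $\im m/\eta$. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Equation \eqref{eq:QVE} and $|m|_\infty\le1/\eta$ give $-\ii\eta\,m_i(\ii\eta)\to1$ as $\eta\to\infty$. By Nevanlinna's theorem, $m_i$ is the Stieltjes transform of a probability measure.

Let $\partial$ be a derivation of the field $\C(z,m_1,\dots,m_d)$ that vanishes on $\C(z)$. Applying it to \eqref{eq:QVE} gives $L\,\partial m=0$. Since $\det L\ne0$, we get $\partial=0$. By (F2), the functions $m_i$ and $\det L$ are algebraic.

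By (F3), these functions extend continuously to $\overline{\Cp}\cup\{\infty\}$, with values in the Riemann sphere. Their zeros and poles are isolated in this compact set, so $\cA$ and $\cZ$ are finite. The bound $|m|_\infty\le1/\eta$ gives $m(\infty)=0$.

The two descriptions of $\cA$ agree for the following reason. At a real pole of $m_i$, we have $m_i(\tau+re^{\ii\phi})=r^{-\gamma}(ce^{-\ii\gamma\phi}+o(1))$ with $c\ne0$ and $\gamma>0$. The function $\im(ce^{-\ii\gamma\phi})$ is nonnegative for $0<\phi<\pi$ and changes sign at each of its zeros. Hence it is positive at $\phi=\pi/2$.

On $\R\setminus\cA$, the identity $m(z\mathbf 1-\mathbf a+Sm)=-\mathbf 1$ and \eqref{eq:im} hold by continuity. The first shows that $m_i\ne0$. By the second, $\im m_i=0$ and $i\to j$ imply $\im m_j=0$, so irreducibility gives the stated alternative. Stieltjes inversion identifies the densities.
\end{proof}

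\section{Singular Behavior at Edges and Cusps}
The next proposition is the core of the argument. Here $\zeta$ is a local coordinate on the curve of exact solutions, and $\zeta(g)$ is the coordinate of a point of this curve near $g$.

\begin{proposition}[Normal form]\label{prop:normal}
Let $\tau\notin\fS$ be regular, so that $m_\tau:=m(\tau)$ is real. There are $k\in\{1,2,3\}$, a sign $\sigma=\pm1$, and holomorphic maps $\zeta\mapsto M(\zeta)\in\C^d$ near $0$ and $g\mapsto\zeta(g)\in\C$ near $m_\tau$ with the following properties.
\begin{enumerate}
\item $M$ has real Taylor coefficients, $M(0)=m_\tau$, $M'(0)>0$ and $\zeta(m_\tau)=0$.
\item For all $(g,z)\in\C^{d+1}$ near $(m_\tau,\tau)$,
\begin{equation}\label{eq:normal}
|g-M(\zeta(g))|_\infty+|z-\tau-\sigma\zeta(g)^k|\lesssim|\cR(g,z)|_\infty .
\end{equation}
\item For $z\in\Cp$ near $\tau$, we have $m(z)=M(\zeta)$, where $\zeta$ is the only root of $\sigma\zeta^k=z-\tau$ in $\Cp$. This root lies in a fixed sector $(j-1)\pi/k<\arg\zeta<j\pi/k$ with $1\le j\le k$. If $k=3$, then $j=2$.
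\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: The solution curve.}
The matrix $m_\tau^2S$ is nonnegative and irreducible. Its spectral radius $\lambda$ is at most $1$, by Lemma~\ref{lem:unique} and continuity. Let $l,r>0$ be its left and right Perron vectors, and set
\[
\theta(g):=l^\top(g-m_\tau),\qquad H(g,z):=\big(\theta(g),\cR(g,z)\big)\in\C^{d+1}.
\]
The differential of $\cR$ at $(m_\tau,\tau)$ annihilates $(u,t)\in\C^d\times\C$ exactly when $L(\tau)u=t\,m_\tau^2$. Multiplying this equation by $l^\top$ gives
\begin{equation}\label{eq:tangent}
(1-\lambda)\,l^\top u=t\,l^\top m_\tau^2 .
\end{equation}
If also $l^\top u=0$, then $t=0$ and $L(\tau)u=0$. By (F1), the kernel of $L(\tau)$ is $\{0\}$ or $\C r$, so $u=0$. Thus $H$ maps a neighborhood of $(m_\tau,\tau)$ biholomorphically onto a polydisc centered at $0$, and we may take $H^{-1}$ to be Lipschitz.

Put $(M_0(\theta),Z(\theta)):=H^{-1}(\theta,0)$. These functions have real Taylor coefficients, because $H$ commutes with complex conjugation. Comparing $H^{-1}(\theta(g),\cR(g,z))$ with $H^{-1}(\theta(g),0)$ gives
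\begin{equation}\label{eq:pre}
|g-M_0(\theta(g))|_\infty+|z-Z(\theta(g))|\lesssim|\cR(g,z)|_\infty .
\end{equation}

The tangent vector $(u,t)=(M_0'(0),Z'(0))$ satisfies $L(\tau)u=t\,m_\tau^2$ and $l^\top u=1$. If $\lambda<1$, then $t>0$ by \eqref{eq:tangent}, and $u=t\sum_{n\ge0}(m_\tau^2S)^nm_\tau^2>0$. If $\lambda=1$, then $t=0$ and $u=r/l^\top r>0$. In both cases $M_0'(0)>0$.

\medskip
\textit{Step 2: Change of coordinate.}
By \eqref{eq:pre}, $Z(\theta(m(z)))=z$ for $z\in\Cp$ near $\tau$, so $Z$ is not constant. Write $Z(\theta)=\tau+\sigma\theta^kh(\theta)$ with $k\ge1$, $\sigma=\pm1$ and $h(0)>0$. The function $\zeta=\theta h(\theta)^{1/k}$ is a local coordinate with real coefficients and positive derivative at $0$. Let $M$ be $M_0$ expressed in this coordinate, and let $\zeta(g)$ be the value of $\zeta$ at $\theta(g)$. Then (1) and (2) hold. Moreover, $M$ is injective near $0$ and $\cR(M(\zeta),\tau+\sigma\zeta^k)=0$.

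\medskip
\textit{Step 3: Counting sectors.}
Since $M$ has real coefficients and $|\im\zeta^n|\le n|\zeta|^{n-1}|\im\zeta|$,
\begin{equation}\label{eq:imM}
\im M(\zeta)=\big(M'(0)+O(|\zeta|)\big)\im\zeta .
\end{equation}
So, for small $\zeta$, we have $M(\zeta)\in\Cp^d$ if and only if $\zeta\in\Cp$. Let $z\in\Cp$ be near $\tau$. By \eqref{eq:normal}, $m(z)=M(\zeta)$ for a root of $\sigma\zeta^k=z-\tau$, and this root must lie in $\Cp$. Conversely, distinct roots in $\Cp$ give distinct solutions of \eqref{eq:QVE} in $\Cp^d$. By Lemma~\ref{lem:unique}, there is exactly one root in $\Cp$.

Now $\zeta\mapsto\sigma\zeta^k$ maps the $k$ sectors $(j-1)\pi/k<\arg\zeta<j\pi/k$ of $\Cp$ onto the upper and lower half-planes in alternation. Exactly one of them is mapped onto $\Cp$. Hence either $k\le2$, or $k=3$ and that sector is the middle one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
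Let $\tau\notin\fS$ be regular, and let $z\to\tau+\omega$ with $\omega\ne0$ small and real. The root in Proposition~\ref{prop:normal}(3) tends to a point $\zeta$ of modulus $|\omega|^{1/k}$ on one of the two rays bounding its sector. The two signs of $\omega$ correspond to the two rays. By \eqref{eq:imM},
\[
\pi v(\tau+\omega)=\big(M'(0)+O(|\omega|^{1/k})\big)\im\zeta .
\]
\begin{itemize}
\item If $k=1$, both rays are real. Then $v$ vanishes near $\tau$, and $\tau\notin\overline{\fS}$.
\item If $k=2$, one ray is real and the other is imaginary. Then $\tau$ is an edge, and $c_i=M_i'(0)/\pi$.
\item If $k=3$, the rays have arguments $\pi/3$ and $2\pi/3$. Then $\tau$ is a cusp, and $c_i=\sqrt3\,M_i'(0)/(2\pi)$.\qedhere
\end{itemize}
\end{proof}

\section{Bulk Stability}
Uniqueness also rules out ramification in the bulk, even where $L$ is singular.

\begin{lemma}\label{lem:analytic}
The solution $m$ extends holomorphically to a neighborhood of every $\tau\in\fS$.
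\end{lemma}

\begin{proof}
By (F3), $m(z)=M((z-\tau)^{1/n})$ with $M$ holomorphic near $0$ and $M(0)\in\Cp^d$. By the identity theorem, $\cR(M(\zeta),\tau+\zeta^n)=0$ for all small $\zeta$. For $z\in\Cp$ near $\tau$, each of the $n$ roots of $\zeta^n=z-\tau$ therefore gives a solution in $\Cp^d$. These solutions coincide by uniqueness. Hence $M(e^{2\pi\ii/n}\zeta)\equiv M(\zeta)$, and $M$ is a power series in $\zeta^n$.
\end{proof}

\begin{proposition}[Resonant points]\label{prop:res}
Assume \textup{(Sym)} or \textup{(NB)}, and let $\tau\in\fS$. Then $L(\tau)$ is singular if and only if $\cG$ is bipartite and $\mathbf a=\tau\mathbf 1$. In that case its kernel is spanned by $Tm(\tau)$. Here $T=\pm1$ on the two vertex classes, and $T_{xy}:=T_x$ under \textup{(NB)}.
\end{proposition}

\begin{proof}
Write $m=m(\tau)$. We first observe that $m$ is purely imaginary if $\mathbf a=\tau\mathbf 1$. Indeed, $-\overline{m(\tau+\ii\eta)}$ then solves the same equation as $m(\tau+\ii\eta)$, so the two are equal.

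\medskip
\textit{Step 1: Phases.}
This step is the equality case in Wielandt's comparison theorem. Let $u\ne0$ satisfy $u=m^2Su$, and put $\xi:=u/\im m$, normalized by $|\xi|_\infty=1$. Then
\[
\xi_i=\frac{m_i}{\overline{m_i}}\sum_jP_{ij}\xi_j,\qquad P_{ij}:=\frac{|m_i|^2s_{ij}\im m_j}{\im m_i},
\]
and $P$ is stochastic by \eqref{eq:im}. If $|\xi_i|=1$, all $\xi_j$ with $i\to j$ must be equal and of modulus one. By irreducibility, $|\xi_i|=1$ for all $i$, and
\begin{equation}\label{eq:phase}
m_i/\overline{m_i}=\xi_i/\xi_j\qquad\text{whenever }i\to j .
\end{equation}
In particular, a nonzero kernel vector has no zero entry, so the kernel has dimension at most one.

\medskip
\textit{Step 2: The product $m_im_j$ is real whenever $i\to j$.}
Under (Sym), multiply the relations \eqref{eq:phase} for $i\to j$ and $j\to i$.

Under (NB), any two edges leaving a vertex $x$ have a common predecessor, since $\deg x\ge3$. By \eqref{eq:phase}, $\xi_{xy}=:\xi_x$ depends only on $x$, and $m_{xy}/\overline{m_{xy}}=\xi_x/\xi_y$. Hence $m_{xy}m_{yx}$ is real. Equation \eqref{eq:QVE} says that, for every $x\sim y$,
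\[
h_y:=\tau-a_y+\sum_{w\sim y}b_{yw}m_{yw}=-\frac1{m_{xy}}+b_{xy}m_{yx}.
\]
So $h_ym_{xy}$ and $h_y/m_{yx}$ are real for every $x\sim y$. They are nonzero because $h_y\in\Cp$. Therefore $m_{xy}m_{yw}=(h_ym_{xy})/(h_y/m_{yw})$ is real.

\medskip
\textit{Step 3: Conclusion.}
Taking imaginary parts in $-1=(\tau-a_i)m_i+\sum_js_{ij}m_im_j$ gives $a_i=\tau$ for all $i$. Thus $m$ is purely imaginary, and \eqref{eq:phase} becomes $\xi_j=-\xi_i$. Under either assumption, $\xi$ now defines a proper two-coloring of $\cG$.

Conversely, let $\cG$ be bipartite and $\mathbf a=\tau\mathbf 1$. Then $m^2=-|m|^2$, and \eqref{eq:im} gives $|m|^2Sm=m$. Since $S(Tm)=-T\,Sm$, we obtain $m^2S(Tm)=Tm$.
\end{proof}

\begin{remark}\label{rem:irr}
For completeness, we check that (NB) implies irreducibility. The matrix with entry $1/(\deg y-1)$ on each transition $xy\to yw$ is doubly stochastic. So a set of directed edges closed under successors is also closed under predecessors. If such a set contains an edge leaving $y$, the common-predecessor property shows that it contains all edges leaving $y$. It then contains an edge leaving each neighbor of $y$, and by connectedness it contains every edge.
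\end{remark}

\section{Proof of Theorem \ref{thm:lin}}
Let $\tau$ be regular. By Proposition~\ref{prop:normal} or Lemma~\ref{lem:analytic}, $m$ is a holomorphic function near $0$ of a variable $\zeta$ with $\zeta^k=\pm(z-\tau)$, where $k=1$ in the bulk. The same is true of $L$, whose determinant is not identically zero. Hence $L^{-1}=\zeta^{-p}A(\zeta)$, with $A$ holomorphic, $A(0)\ne0$ and $p\ge0$ an integer. Moreover, $p=0$ exactly when $L(\tau)$ is invertible. Thus
\begin{equation}\label{eq:pole}
\|L(z)^{-1}\|\sim|z-\tau|^{-p/k}\qquad\text{for all $z\in\Cp$ near $\tau$}.
\end{equation}
We find $p$ by applying \eqref{eq:sandwich} at $z=\tau+\ii\eta$ as $\eta\downarrow0$. The factor $D(m^2)$ there is harmless, since $|m_i|\sim1$.

\medskip
\textit{Case 1: $\tau\notin\fS$.}
Since $m=M(\zeta)$ with $M(0)$ real and $M'(0)\ne0$,
\[
|m'|_\infty=\frac{|M'(\zeta)|_\infty}{k|\zeta|^{k-1}}\sim\eta^{1/k-1},\qquad
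\frac{|\im m|_\infty}{\eta}\lesssim\frac{|\zeta|}\eta=\eta^{1/k-1}.
\]
So $p=k-1$. By the proof of Theorem~\ref{thm:sing}, the exponent $p/k$ is $0$ outside $\overline{\fS}$, $\frac12$ at an edge and $\frac23$ at a cusp.

\medskip
\textit{Case 2: $\tau\in\fS$.}
Here $\|L^{-1}\|\lesssim1/\eta$, so $p\le1$. Thus $p=1$ at resonant points and $p=0$ at all other bulk points.

\medskip
This identifies $\cZ$. The set $\{z\in\overline{\Cp}:\dist(z,\cA)\ge\epsilon\}\cup\{\infty\}$ is compact. On it, $L$ is continuous, equals $I$ at $\infty$, and is invertible outside $\cZ$. Together with \eqref{eq:pole}, this shows that the two sides of \eqref{eq:lin} are comparable near each point of the set. A finite cover gives \eqref{eq:lin}. The last assertion of the theorem is Proposition~\ref{prop:res}.\qed

\begin{remark}
The last assertion does need an assumption on $S$. Consider the example of \cite[Appendix A]{HSX}, where $S$ is a cyclic permutation matrix and $\mathbf a=0$. All components of $m$ equal the semicircle transform $m_{\rm sc}$, and $\det L=1-m_{\rm sc}^{2d}$. The resonant points are $2\cos(\pi j/d)$ for $1\le j<d$, and \eqref{eq:lin} gives the exact loss of stability at each of them.
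\end{remark}

\section{Proof of Theorem \ref{thm:nonlin}}
Write $m=m(z)$ and $u:=g-m$, and take $c_0\le1$. Since $\cZ$ is finite, we may choose the constants separately for each $\tau$.

\medskip\noindent\emph{Case 1: Stable region.}
Subtracting the equations for $g$ and $m$ gives $u=mg(Su+\cR)$, that is,
\[
Lu=mg\,\cR+mu\,Su .
\]
Both $m$ and $L^{-1}$ are bounded, by Proposition~\ref{prop:basic} and Theorem~\ref{thm:lin}. Hence $|u|_\infty\lesssim|\cR|_\infty+|u|_\infty^2$. For small $c_0$ the last term can be absorbed.

\medskip\noindent\emph{Case 2: Bipartite resonance.}
At $(m(\tau),\tau)$, the denominators in \eqref{eq:balance} lie in $\Cp$. So $\Psi:=(\cR,\mathcal B)$ is holomorphic near this point. Let $J$ be its derivative in $g$ there. By Proposition~\ref{prop:res}, $a_x=\tau$ for all $x$, and the derivative of $\cR$ has kernel $\C\,Tm(\tau)$. The derivative of $\mathcal B$ in the direction $Tm(\tau)$ is
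\[
\sum_xT_xG_x^2\sum_{y\sim x}b_{xy}T_xm_{xy}(\tau)=-\sum_xG_x ,
\]
which is nonzero because every $G_x$ lies in $\Cp$. Hence $J$ is injective. Integrating the derivative of $\Psi$ along the segment from $m$ to $g$ gives
\[
\Psi(g,z)-\Psi(m,z)=(J+o(1))u\qquad\text{as }c_0,\delta\to0 .
\]
So $|u|_\infty\lesssim|\Psi(g,z)-\Psi(m,z)|_\infty$ for small $c_0$ and $\delta$, which is the claim.

\medskip\noindent\emph{Case 3: Edges and cusps.}
Here $k\in\{2,3\}$ and $\gamma_\tau=1-1/k$. Choose $t_0\in(0,\eta_0]$ and $c_0$ so that \eqref{eq:normal} applies to $(g',z')$ whenever $z'\in\Cp$, $|z'-\tau|\le2t_0$ and $|g'-m(z')|_\infty\le c_0$. Take $\delta\le t_0/2$. For $\eta\le t\le t_0$, put
\[
z_t:=E+\ii t,\qquad\alpha_t:=\zeta(g_t),\qquad\beta_t:=\zeta(m(z_t)).
\]
Applying \eqref{eq:normal} to $g_t$ and to $m(z_t)$ gives, for some constant $C$,
\begin{equation}\label{eq:scalar}
|\beta_t|^k=|z_t-\tau|\ge|z-\tau|,\qquad|\alpha_t^k-\beta_t^k|\le C\cE,\qquad|u|_\infty\lesssim|\alpha_\eta-\beta_\eta|+\cE .
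\end{equation}

Suppose first that $2C\cE\ge|z-\tau|$. Then $|\alpha_\eta|+|\beta_\eta|\lesssim\cE^{1/k}$. Since also $|u|_\infty\le1$, we get $|u|_\infty\lesssim\cE^{1/k}$. In this range, that is \eqref{eq:nonlin}.

Now suppose that $2C\cE<|z-\tau|$. The continuous function $q_t:=\alpha_t/\beta_t$ satisfies
\[
|q_t^k-1|\le\frac{C\cE}{|z-\tau|}<\frac12 .
\]
The ratio of $q_t$ to the principal $k$-th root of $q_t^k$ is a $k$-th root of unity depending continuously on $t$, so it is constant. At the top of the path, $|q_{t_0}-1|\lesssim c_0t_0^{-1/k}$. After decreasing $c_0$, this forces the constant to be $1$. Therefore $|q_\eta-1|\lesssim|q_\eta^k-1|$, and
\[
|\alpha_\eta-\beta_\eta|=|\beta_\eta|\,|q_\eta-1|\lesssim\cE\,|z-\tau|^{1/k-1}.
\]
Together with \eqref{eq:scalar} and $|z-\tau|\sim\cE+|z-\tau|$, this proves \eqref{eq:nonlin}.\qed

\end{document}
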